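\documentclass[11pt,reqno]{amsart}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\intP}{\operatorname{int}P}
\newcommand{\Tc}{T_{\operatorname{span}}^{\operatorname{cvx}}}
\newcommand{\Sing}{\Sigma_{\operatorname{sing}}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]

\title[Breakdown at the convex lifespan]
{The Cauchy problem for the homogeneous real Monge--Amp\`ere equation:
a short proof of breakdown at the convex lifespan}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Rubinstein and Zelditch proved that the Legendre transform solution of
the Cauchy problem for the homogeneous real Monge--Amp\`ere equation
acquires positive Monge--Amp\`ere mass immediately after the convex
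lifespan. We give a one-page proof of their theorem by tilting tangent
planes at time zero. The argument gives an explicit lower bound for the
mass, and also shows that no convex weak solution exists past that time.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{IntroSection}

The aim of this article is to give a short and elementary proof of the
main theorem of Rubinstein and Zelditch \cite{RZ2}. That theorem
determines for how long the Legendre transform solves the Cauchy problem
for the homogeneous real Monge--Amp\`ere equation (HRMA),
\begin{equation}
\label{HRMAEq}
\left\{
\begin{array}{rcll}
\MA\psi&=&0 &\mbox{on } [0,T]\times\RR^n,\\[3pt]
\psi(0,\,\cdot\,)&=&\psi_0 &\mbox{on } \RR^n,\\[3pt]
\del_s\psi(0,\,\cdot\,)&=&\dot\psi_0 &\mbox{on } \RR^n.
\end{array}
\right.
\end{equation}
The data are the open-orbit potential $\psi_0$ of a toric K\"ahler metric
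and a smooth torus-invariant function $\dot\psi_0$ on the toric manifold.
Solutions are geodesics in the space of toric K\"ahler metrics (see
\cite{RZ1}, or the survey \cite{R}, \S5.2).

Let $P=\overline{\nabla\psi_0(\RR^n)}$ be the moment polytope, and put
$$
u_0:=\psi_0^\star,\qquad
\dot u_0:=-\dot\psi_0\circ(\nabla\psi_0)^{-1},\qquad
u_s:=u_0+s\dot u_0.
$$
These functions extend continuously to $P$. The {\it convex lifespan} is
$$
\Tc:=\sup\{s\ge0\,:\,u_s \mbox{ is convex on }\intP\},
$$
and the {\it Legendre transform potential} is the convex function
\begin{equation}
\label{PsiEq}
\psi(s,x)=\psi_s(x):=\max_{y\in P}\big(\langle x,y\rangle-u_s(y)\big).
\end{equation}
Its regular locus $\Delta(\psi)$ consists of the points of
$[0,\infty)\times\RR^n$ at which it is differentiable, and its singular
locus up to time $T$ is
$\Sing(T):=([0,T]\times\RR^n)\setminus\Delta(\psi)$.

\begin{maintheo}
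\label{MainThm}
{\rm (Rubinstein--Zelditch \cite{RZ2}, Theorem 1.)}

\noindent
(i) One has $\MA\psi=0$ on $\Delta(\psi)$, and $\Delta(\psi)$ contains
$[0,\Tc)\times\RR^n$.

\noindent
(ii) If $T>\Tc$ then $\psi$ is not a weak solution of \eqref{HRMAEq}.
More precisely,
$$
\int_{[0,T]\times\RR^n}\MA\psi=\int_{\Sing(T)}\MA\psi>0.
$$
\end{maintheo}

The proof runs as follows. By \eqref{PsiEq}, $\psi$ is a maximum of
affine functions indexed by $y\in P$. Their gradients lie on the graph of
$-\dot u_0$, which is a null set, and this leads to (i). For $y\in\intP$,
the corresponding affine function is tangent to $\psi$ at time $0$, and
at time $T$ it lies below $\psi$ by at least $u_T(y)-\psi_T^\star(y)$.
If this gap is positive, there is room to tilt the affine function upwards
in the $s$ direction. It then rises above $\psi$ inside the strip while
staying below $\psi$ on the boundary, so its new gradient is a subgradient
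of $\psi$. The precise statement is the following.

\begin{mainprop}
\label{MainProp}
For every $T>0$, the image $\del\psi\big((0,T)\times\RR^n\big)$ contains
$$
W_T:=\big\{(\eps-\dot u_0(y),\,y)\,:\,y\in\intP,\;\;
0<\eps T<u_T(y)-\psi_T^\star(y)\big\}.
$$
Consequently,
\begin{equation}
\label{MassEq}
\int_{(0,T)\times\RR^n}\MA\psi\;\ge\;
\frac1T\int_P\big(u_T-\psi_T^\star\big)\,dy.
\end{equation}
\end{mainprop}

Here $\psi_T^\star=u_T^{\star\star}$ is the convex envelope of $u_T$.
The right hand side is therefore positive when $u_T$ is not convex, which
gives (ii). The complete proof of Theorem \ref{MainThm} is contained in
\S\ref{RegularSection} and \S\ref{MassSection}.

\subsection{Consequences for the weak lifespan}

Theorem \ref{MainThm} concerns one candidate solution. In \cite{RZ3},
Theorem 1.12, Rubinstein and Zelditch rule out all other solutions past
$\Tc$ that are $C^1$ and admissible, meaning that their time slices are
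strictly convex and have gradient image with closure $P$. The proof of
Proposition \ref{MainProp} shows that neither assumption is needed.

\begin{maincor}
\label{MainCor}
Let $T>0$, and let $\eta:[0,T]\times\RR^n\to\RR$ be convex, with
$\eta(0,x)=\psi_0(x)$ and right derivative
$\del_s\eta(0,x)=\dot\psi_0(x)$ for every $x$. If $\MA\eta=0$ on
$(0,T)\times\RR^n$, then $T\le\Tc$ and $\eta=\psi$ on $[0,T)\times\RR^n$.
\end{maincor}

This is proved in \S\ref{WeakSection} and is not used for Theorem
\ref{MainThm}. For general weak geodesic rays in the complex setting,
uniqueness can fail \cite{X}.

\subsection{An example on $S^2$}

As in \cite{RZ2}, \S3, take $P=[-1,1]$,
$u_0=(1+y)\log(1+y)+(1-y)\log(1-y)$ and $\dot u_0=-y^2$, so that $\Tc=1$.
For $T>1$ the function $u_T$ has two minimum points $\pm a$. Its convex
envelope equals $u_T(a)$ between them and $u_T$ elsewhere. Thus
$$
W_T=\Big\{(\sigma,y)\,:\,|y|<a,\;\;
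y^2<\sigma<a^2-\frac{u_0(a)-u_0(y)}T\Big\}.
$$
As $T\to\infty$ we have $a\to1$, and the area of $W_T$ tends to $4/3$,
the total mass computed in \cite{RZ2}.

\subsection{Other approaches}

The original proof (\cite{RZ2}, \S\S4--13) rests on a detailed study of
the singularities of $\psi$. It establishes $C^1$ regularity and essential
smoothness of $u_s^{\star\star}$, proves that the sets
$\{u_s\ne u_s^{\star\star}\}$ grow continuously with $s$, partitions them
into convex pieces, and follows the subgradients above these pieces as $s$
varies. None of these steps is needed here, and we do not recover the
finer information they provide. We do take from \cite{RZ2} the underlying
picture: regular points have gradients on the graph of $-\dot u_0$, and
the mass comes from a region above that graph.

Two shorter routes to (ii) are available if one grants more theory.
The first combines uniqueness for the Dirichlet problem on the unbounded
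strip with Semmes' formula for its solution (\cite{S}; see \cite{DR},
\S3.1), to conclude that $s\mapsto\psi_s^\star$ is affine for a weak
solution. The second uses the energy $\int_P(\psi_0^\star-\psi_s^\star)$.
Ross and Witt Nystr\"om (\cite{RW}, \S2) record that, along a smooth path,
the mass of a strip is the increment of the derivative of the energy.
Applied formally to $\psi$, their identity yields \eqref{MassEq}, and it
is the closest antecedent of that inequality known to us. Since $\psi$ is
singular, this route requires an approximation argument or pluripotential
theory (cf.\ \cite{BB,BBGZ}). The present proof replaces these inputs by
the minimization of one explicit function.

The tools we use are classical. Finding subgradients by moving a plane
until it touches the graph is the device behind Alexandrov's maximum
principle (see \cite{RT}, or \cite{Gu}, \S1.4). Formula \eqref{PsiEq} is
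Hopf's formula for Hamilton--Jacobi equations \cite{H}, and Lemma
\ref{ActiveLemma} (ii) is a case of Danskin's theorem \cite{D}, whose
proof we include. Our contribution is the choice of the planes in
Proposition \ref{MainProp}.

\section{Background}
\label{BackgroundSection}

This section fixes notation and lists the standard facts that we use.

\subsection{Convex functions and the Monge--Amp\`ere measure}

The Legendre transform of $f:\RR^n\to\RR$ is the convex function
$f^\star(y):=\sup_x(\langle x,y\rangle-f(x))$. If $f$ is convex then
$f^{\star\star}=f$. A convex function is continuous on any open set where
it is finite, and its local minima are global \cite{Ro}.

Let $f$ be a finite convex function on an open convex subset of
$\RR^{n+1}$. Its subdifferential $\del f(p)$ is the set of $\xi$ for which
$f-\langle\xi,\,\cdot\,\rangle$ has a minimum at $p$. The formula
$$
\int_E\MA f:=\mbox{Lebesgue measure of }\;
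\del f(E)=\bigcup_{p\in E}\del f(p)
$$
defines a Borel measure, which is the Monge--Amp\`ere measure used in
\cite{RZ2} (see \cite{RT}, \S2 and Proposition 3.4). The points where $f$
is differentiable form a Borel set, and at each of them
$\del f(p)=\{\nabla f(p)\}$.

\subsection{Toric Cauchy data}
\label{DataSubsection}

Write $P=\{l_1\ge0,\ldots,l_d\ge0\}$, with each $l_k$ affine and positive
on $\intP$. Toric data have the following standard properties
(\cite{G}; \cite{RZ2}, \S2.3), and we use no others.

\smallskip
\noindent
(a) The function $u_0$ is smooth and strictly convex on $\intP$, and
$\nabla u_0:\intP\to\RR^n$ is the inverse of $\nabla\psi_0$.

\smallskip
\noindent
(b) The functions $u_0-\sum_kl_k\log l_k$ and $\dot u_0$ are smooth on $P$
up to the boundary.

\smallskip
For $y\in P$ define an affine function on $\RR^{n+1}$ by
$$
H_y(s,x):=\langle x,y\rangle-u_0(y)-s\dot u_0(y),
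\qquad\mbox{so that}\qquad
\nabla H_y=(-\dot u_0(y),y).
$$
Then $\psi=\max_{y\in P}H_y$. This formula defines a finite convex
function on all of $\RR^{n+1}$, and we take derivatives and
subdifferentials there. We will see that $\psi$ is differentiable along
$s=0$, so this agrees with the use of one-sided derivatives at $s=0$ in
\cite{RZ2}.

\section{The gradient of $\psi$ on the regular locus}
\label{RegularSection}

In this section we prove Theorem \ref{MainThm} (i). Call $y\in P$
{\it active} at $p\in\RR^{n+1}$ if $H_y(p)=\psi(p)$. Active points exist
because $P$ is compact.

\begin{lem}
\label{ActiveLemma}
Let $y$ be active at $p$.

\noindent
(i) One has $\nabla H_y\in\del\psi(p)$ and $y\in\intP$.

\noindent
(ii) If no other point is active at $p$, then $\psi$ is differentiable
at $p$.
\end{lem}

\begin{proof}
(i) The function $\psi-H_y$ is nonnegative and vanishes at $p$, which
gives the first claim. Suppose that $y\in\del P$. Pick $z\in\intP$ and set
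$y_t:=y+t(z-y)$. By (b), as $t\downarrow0$,
$$
H_{y_t}(p)-H_y(p)=c\,t\log(1/t)+O(t),
\qquad c:=\sum_{k\,:\,l_k(y)=0}l_k(z)>0.
$$
This is positive for small $t$, so $y$ cannot be active.

(ii) For each $q$ choose a point $y(q)$ active at $q$. Then
$$
\langle\nabla H_y,\,q-p\rangle\le\psi(q)-\psi(p)
\le\langle\nabla H_{y(q)},\,q-p\rangle.
$$
By continuity, every limit point of $y(q)$ as $q\to p$ is active at $p$.
Since $P$ is compact, $y(q)\to y$, and so the two bounds differ by
$o(|q-p|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} (i)]
If $p\in\Delta(\psi)$ and $y$ is active at $p$, then
$\del\psi(p)=\{(-\dot u_0(y),y)\}$ by Lemma \ref{ActiveLemma} (i). So
$\del\psi(\Delta(\psi))$ lies in the graph of a continuous function on
$P$, which is a null set in $\RR^{n+1}$. Hence $\MA\psi=0$ on
$\Delta(\psi)$.

If $0<s<\Tc$, choose $t>s$ with $u_t$ convex on $\intP$. Then
$u_s=(1-\frac st)u_0+\frac st u_t$ is strictly convex on $\intP$. By (a)
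the same holds for $s=0$. In either case
$y\mapsto\langle x,y\rangle-u_s(y)$ has at most one maximum point in
$\intP$, and Lemma \ref{ActiveLemma} gives $(s,x)\in\Delta(\psi)$ for
every $x$.
\end{proof}

For $y\in\intP$ put $x_y:=\nabla u_0(y)$. Then $y$ is a critical point of
the concave function $\langle x_y,\,\cdot\,\rangle-u_0$, so it is active
at $(0,x_y)$. As $\psi$ is differentiable at that point, $H_y$ is tangent
to $\psi$ there. In particular,
\begin{equation}
\label{TangentEq}
(\psi-H_y)(s,x_y)=o(s)\qquad\mbox{as } s\downarrow0.
\end{equation}
Since $H_y(s,x_y)=\psi_0(x_y)+s\dot\psi_0(x_y)$, this expresses the fact
that $\psi$ attains the Cauchy data in \eqref{HRMAEq}.

\section{Tilted tangent planes and the Monge--Amp\`ere mass}
\label{MassSection}

We now prove Proposition \ref{MainProp} and deduce the second half of
Theorem \ref{MainThm}.

\begin{proof}[Proof of Proposition \ref{MainProp}]
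Let $y\in\intP$ and $0<\eps T<u_T(y)-\psi_T^\star(y)$. On the strip
$[0,T]\times\RR^n$ consider the continuous convex function
$$
h(s,x):=\psi(s,x)-H_y(s,x)-\eps s.
$$

First, $h\ge0$ on the boundary of the strip. At $s=0$ this holds because
$\psi\ge H_y$. At $s=T$, the definition of $\psi_T^\star$ gives
$$
h(T,x)=\psi_T(x)-\langle x,y\rangle+u_T(y)-\eps T
\ge u_T(y)-\psi_T^\star(y)-\eps T>0.
$$

Second, $h\to\infty$ as $|x|\to\infty$, uniformly in $s\in[0,T]$. Indeed,
$P$ contains a closed ball of some radius $r>0$ about $y$. Using
$\psi\ge H_z$ with $z=y+rx/|x|$ we get
$$
h(s,x)\ge r|x|-u_s(z)+u_s(y)-\eps s\ge r|x|-C.
$$

Third, $h$ takes negative values, since $h(s,x_y)=-\eps s+o(s)$ by
\eqref{TangentEq}.

Therefore $h$ attains its minimum over the strip at a point
$p\in(0,T)\times\RR^n$. By convexity this minimum is global, that is,
$$
(\eps-\dot u_0(y),y)=\nabla(H_y+\eps s)\in\del\psi(p).
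$$
This proves the inclusion.

Since $\psi\ge H_y$ for all $y\in P$, we have
$-\psi_T(0)\le\psi_T^\star\le u_T$ on $P$. So $u_T-\psi_T^\star$ is
nonnegative and continuous on $\intP$. By Fubini's theorem the volume of
the open set $W_T$ is the right hand side of \eqref{MassEq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} (ii)]
The two integrals are equal by part (i). Since $T>\Tc$, the function $u_T$
is not convex on $\intP$, whereas $\psi_T^\star$ is. Hence the nonnegative
continuous function $u_T-\psi_T^\star$ is not identically zero on $\intP$,
and the right hand side of \eqref{MassEq} is positive.
\end{proof}

\section{Other weak solutions of the Cauchy problem}
\label{WeakSection}

Finally, we apply the same argument to an arbitrary convex function with
the given Cauchy data.

\begin{proof}[Proof of Corollary \ref{MainCor}]
We first show that $\eta\ge\psi$. Let $y$ be active at
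$(s,x)\in[0,T]\times\RR^n$, so that $y\in\intP$. For $0\le\lambda<1$,
convexity gives
$$
\eta(\lambda s,x_y)\le\lambda\,\eta(s,x)
+(1-\lambda)\,\psi_0\Big(x_y-\frac{\lambda}{1-\lambda}(x-x_y)\Big),
$$
with equality at $\lambda=0$. Comparing right derivatives at $\lambda=0$,
we obtain
$$
\eta(s,x)\ge\psi_0(x_y)+s\dot\psi_0(x_y)+\langle y,x-x_y\rangle
=H_y(s,x)=\psi(s,x).
$$

Now fix $t\in(0,T)$ and write $\eta_t:=\eta(t,\,\cdot\,)$. The function
$\eta$ is lower semicontinuous on $[0,t]\times\RR^n$, because it is
continuous where $s>0$, and $\eta\ge\psi$ with equality where $s=0$. It
satisfies $\eta\ge H_z$ for all $z\in P$, and by its Cauchy data it
satisfies \eqref{TangentEq}. Together with convexity, these are the only
properties of $\psi$ needed in the proof of Proposition \ref{MainProp},
where continuity served only to attain the minimum. Hence
$u_t-\eta_t^\star$ is nonnegative and continuous on $\intP$, and
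$$
0=\int_{(0,t)\times\RR^n}\MA\eta\ge\frac1t\int_P(u_t-\eta_t^\star)\,dy.
$$
Thus $u_t=\eta_t^\star$ on $\intP$. In particular $u_t$ is convex there
for every $t\in(0,T)$, and so $T\le\Tc$.

Lastly, let $y$ be active at $(t,x)$. As $y\in\intP$, it is a local
maximum point of the concave function
$\langle x,\,\cdot\,\rangle-\eta_t^\star$ on $\RR^n$, and hence a global
one. Therefore
$\eta_t(x)=\eta_t^{\star\star}(x)=\langle x,y\rangle-u_t(y)=\psi_t(x)$.
\end{proof}

\end{document}
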